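\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
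\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Finiteness of Calabi--Yau images of a projective manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex projective manifold of Picard number one has only finitely many surjective morphisms onto varieties with quotient singularities and nef canonical class, torus quotients excepted. In particular, it covers only finitely many K3 surfaces, simply connected Calabi--Yau manifolds and irreducible symplectic manifolds. For such a manifold, this extends the theorem of de Franchis--Severi beyond targets of general type, and it makes a degree bound of Amerik--Rovinsky--Van de Ven independent of the target. The main tool is a Bochner theorem for multivalued Killing fields on incomplete Ricci-flat K\"ahler manifolds.
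\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface. By the theorem of de Franchis and Severi, $X$ has only finitely many surjective morphisms $f\colon X\to Y$ onto curves of genus at least two. The target is allowed to vary in this statement, and two maps are regarded as \emph{equivalent} if they differ by an isomorphism of their targets. Finiteness fails in genus zero and one.

In higher dimension, the analogous statement for targets of general type is known by work of Kobayashi--Ochiai, Maehara, Hacon--McKernan, Takayama and Tsuji, see \cite{KO75,Mae83,HM06}. Here the ramification formula bounds the degree of $f$. When $K_Y$ is numerically trivial, it gives no bound, and isogenies of abelian varieties show that there need not be one. However, tori are no longer the only varieties of this kind. This leaves the question whether a fixed manifold can be a finite cover of infinitely many K3 surfaces, Calabi--Yau varieties or symplectic varieties.

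We answer this question for manifolds of Picard number one. Throughout, we work over $\C$. An \emph{orbifold} is a normal projective variety with quotient singularities. A \emph{torus quotient} is the quotient of an abelian variety by a finite group acting freely in codimension one.

\begin{bigthm}\label{thmA}
Let $X$ be a projective manifold of Picard number one. Up to equivalence, there are only finitely many surjective morphisms $f\colon X\to Y$ such that $Y$ is an orbifold with nef canonical class and $Y$ is not a torus quotient.
\end{bigthm}

In other words, with finitely many exceptions the orbifold images of $X$ are Fano varieties or torus quotients. These are the counterparts of genus zero and genus one, and both have to be excluded: every $X$ maps onto a projective space in infinitely many ways, and an abelian variety has infinitely many isogenous quotients.

Theorem~\ref{thmA} is a special case of the next result, in which $X$ is arbitrary. It says that the rays defined by targets of Picard number one can accumulate only at the boundary of the ample cone of $X$.

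\begin{bigthm}\label{thmB}
Let $X$ be a projective manifold and $\cK\subset N^1(X)_\R$ a compact set of ample classes. Up to equivalence, there are only finitely many finite surjective morphisms $f\colon X\to Y$ with the following properties:
\begin{enumerate}
\item[(B.1)] $Y$ is an orbifold of Picard number one, $K_Y$ is nef, and $Y$ is not a torus quotient.
\item[(B.2)] The line $f^*N^1(Y)_\R$ meets $\cK$.
\end{enumerate}
\end{bigthm}

\subsection*{Strategy of proof of Theorem~\ref{thmB}}

The main point is to bound the degree when $K_Y\equiv0$. Given maps $f_i\colon X\to Y_i$ whose degrees tend to infinity, we pull back the Ricci-flat metrics of the $Y_i$. The volume of $Y_i$ tends to zero, but the pulled back metrics converge on the complement $U$ of a divisor in $X$. Local deck transformations then give rise to local Killing fields of the limit metric.

On a compact Ricci-flat manifold, Killing fields are parallel. Here the manifold $U$ is incomplete, and the fields have monodromy which need not be unitary. The following statement deals with both difficulties. We call a Riemannian manifold $U$ \emph{parabolic} if there are functions $\chi_l\in C_c^\infty(U,[0,1])$, equal to $1$ on any given compact set for large $l$, such that $\|d\chi_l\|_{L^2}\to0$.

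\begin{bigthm}[Bochner theorem for local systems]\label{thmC}
Let $U$ be a connected Ricci-flat K\"ahler manifold, not necessarily complete. Assume that $U$ is parabolic, has finite volume, and has square integrable curvature. Let $\fa$ be a local system of real holomorphic Killing fields on $U$ which commute with each other. Then all local sections of $\fa$ are parallel.
\end{bigthm}

The proof of Theorem~\ref{thmB} runs as follows.
\begin{itemize}
\item We bound the pull-back of $c_2(Y_i)$ from above. This gives the curvature bound needed in Theorem~\ref{thmC}.
\item A commutator argument produces a nonzero local system $\fa$. Hence the limit metric has a flat factor.
\item Since $\rho(Y_i)=1$, the flat factor is everything. For symplectic targets this step uses the Fujiki relation.
\item We show that curvature cannot concentrate along $X\setminus U$. So the integral classes $f_i^*c_2(Y_i)$ tend to zero. They must then vanish for large $i$, and $Y_i$ is a torus quotient.
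\item Finally, maps of a given degree are rigid, and hence finite in number.
\end{itemize}

\subsection*{Relation to earlier work}

The closest result is due to Amerik, Rovinsky and Van de Ven \cite[Proposition~2.1]{ARV99}. For manifolds $X$ and $Y$ with cyclic N\'eron--Severi groups, where $c_1(Y)=0$ and $Y$ is not flat, they bound the degree of a morphism $X\to Y$ by comparing second Chern classes. Their bound depends on $Y$. Totaro \cite{Tot25} has carried their method over to Deligne--Mumford stacks, again for a fixed target. The dependence on $Y$ cannot be removed by a boundedness theorem for the targets, since already K3 surfaces of Picard number one do not form a bounded family. Deformations of maps onto a fixed non-uniruled manifold are described in \cite{HKP06}. A recent extension of Maehara's theorem to maps of general type is given in \cite{BJR26}.

That collapsing with bounded curvature produces local Killing fields is a basic fact of the theory of Cheeger, Fukaya and Gromov \cite{CFG92}; see \cite{HRW20} for Calabi--Yau manifolds. We have no pointwise curvature bound on the $Y_i$ to start with, and we only borrow the classical commutator argument of Zassenhaus and Gromov. The formulas for the Gram matrix of commuting Killing fields, and its interpretation as a harmonic map, are well known; see Lott \cite[\S2]{Lott20}. What we add to them is the gradient inequality of Lemma~\ref{lem gradient}, which replaces completeness. The case distinction in Lemma~\ref{lem flat}, with algebraicity of $H^2$ handling Calabi--Yau factors and a Fujiki relation handling symplectic ones, is a device used by Claudon, Graf and Guenancia \cite{CGG22}.

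\subsection*{Open problems}

We do not treat targets of higher Picard number, nor the boundary of the ample cone. Section~\ref{sec open} states the questions that remain.

\section{Finite covers of orbifolds}\label{sec covers}

For curves, Theorem~\ref{thmB} is the theorem of de Franchis--Severi. We therefore use the following setup, except in Section~\ref{sec bochner}.

\begin{setup}\label{setup}
Let $X$ be a projective manifold of dimension $n\ge2$ and $\cK$ a compact set of ample classes. A finite surjective morphism $f\colon X\to Y$ is \emph{admissible} if it satisfies (B.1) and (B.2). We then write $d=\deg f$ and choose $\beta\in N^1(Y)_\R$ with $\alpha:=f^*\beta\in\cK$. The class $\beta$ is ample, and $K_Y$ is either ample or numerically trivial. Let $R_f\equiv K_X-f^*K_Y$ be the ramification divisor, and put $U_f:=X\setminus\supp R_f$.

By the orbifold version of the theorems of Aubin and Yau (see \cite{Yau78,Cam04}), $\beta$ contains an orbifold K\"ahler--Einstein metric $\omega_Y$. Its Einstein constant is negative if $K_Y$ is ample, and zero if $K_Y\equiv0$. The letter $C$ denotes constants which do not depend on $f$.
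\end{setup}

Locally $Y=V/G$, where $V$ is a ball and $G$ acts freely in codimension one. The set $f^{-1}(Y_{\rm sing})$ has codimension at least two, so its complement in a small ball of $X$ is simply connected. Hence $f$ lifts locally to the charts $V$, and at points of $U_f$ the lifts are local isomorphisms. It follows that $f^*\omega_Y$ is a smooth semipositive form on $X$, which is a K\"ahler--Einstein metric on $U_f$. Likewise, the orbifold tangent bundle pulls back to a Hermitian holomorphic vector bundle $E_f$ on $X$. There is a map $T_X\to E_f$ which is an isomorphism over $U_f$. If $K_Y\equiv0$, the usual Chern--Weil identity for Ricci-flat metrics reads
\begin{equation}\label{eq CW}
c_2(E_f)\cdot\alpha^{n-2}=\kappa_n\int_{U_f}|\Rm(f^*\omega_Y)|^2\,(f^*\omega_Y)^n,
\end{equation}
where $\kappa_n>0$ depends only on $n$.

\begin{lem}[Structure of the target]\label{lem structure}
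In Setup~\ref{setup}, assume that $K_Y\equiv0$. Then $\omega_Y$ has no nonzero local parallel vector field. In particular, it is not flat. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] We have $H^2(Y,\R)=\R\beta$.
\item[(b)] There is a holomorphic $2$-form $\sigma$ such that $(\omega_Y,\re\sigma,\im\sigma)$ is a hyperk\"ahler triple. The polynomial $\theta\mapsto\theta^n$ on $H^2(Y,\R)$ is the $(n/2)$-th power of a real quadratic form.
\end{enumerate}
\end{lem}

\begin{proof}
By the decomposition theorem for orbifolds \cite{Cam04}, $Y$ has a finite Galois orbifold cover which splits isometrically as $Y'=A\times\prod_jY_j$. Here $A$ is a flat torus, and each $Y_j$ is a simply connected orbifold with holonomy $\mathrm{SU}(m)$, $m\ge3$, or $\mathrm{Sp}(m)$, $m\ge1$. By uniqueness of the de Rham decomposition, the Galois group preserves the factor $A$ and permutes the $Y_j$. Each orbit of factors thus defines a nonconstant morphism from $Y$ to a projective variety. This morphism is finite because $\rho(Y)=1$, so there is only one orbit. As $Y$ is not a torus quotient, $A$ is a point. This proves the first claim.

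Holomorphic forms on $Y'$ are parallel, so $h^{1,0}(Y)=0$. If $h^{2,0}(Y)=0$, then $b_2(Y)=\rho(Y)=1$. Otherwise the $Y_j$ are hyperk\"ahler, and $H^{2,0}(Y')=\bigoplus\C\sigma_j$ is a sum of lines which are permuted transitively by isometries. Then $H^{2,0}(Y)$ is spanned by one form $\sigma$, whose components all have the same norm. After scaling, it completes $\omega_Y$ to a hyperk\"ahler triple. The last assertion is the Fujiki relation, which holds on every projective symplectic variety with $h^{1,0}=0$ and $h^{2,0}=1$ \cite[Theorem~2]{Sch20}.
\end{proof}

We shall use two lower bounds for volumes. There is a number $v_n>0$ with the following properties, for every projective klt variety $Y$ of dimension $n$.
\begin{itemize}
\item If $K_Y$ is ample, then $K_Y^n\ge v_n$ \cite[Theorem~1.3]{HMX14}.
\item If $K_Y\equiv0$ and $B$ is an ample integral Weil divisor, then $B^n\ge v_n$ \cite[Corollary~1.4]{Bir23}.
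\end{itemize}

\begin{prop}[Upper bound for $c_2$]\label{prop c2}
There are constants $d_0$ and $C$ such that
\[ c_2(E_f)\cdot\alpha^{n-2}\le C \]
for every admissible map with $K_Y\equiv0$ and $d>d_0$.
\end{prop}

\begin{proof}
The map $f$ is open, so $\Sigma:=Y\setminus f(U_f)$ is Zariski closed. Suppose that it contains a prime divisor $B$. Every component of $f^*B$ then has multiplicity $e\ge2$, and appears in $R_f$ with multiplicity $e-1$. Hence $f^*B\le2R_f$. Writing $B\equiv b\beta$ with $b>0$, we get $b\,\alpha^n\le2K_X\cdot\alpha^{n-1}$, and so
\[ v_n\le B^n=b^n\alpha^n/d\le C/d. \]
We may therefore choose $d_0$ such that $\Sigma$ has codimension at least two whenever $d>d_0$.

Fix an ample divisor $A$ such that $T_X(A)$ is globally generated. Fix $t>0$ such that $t\alpha-A$ is ample for all $\alpha\in\cK$. Let $S\subset Y$ be a general complete intersection surface of very ample divisors. It meets $\Sigma\cup Y_{\rm sing}$ in a finite set. The surface $S':=f^{-1}(S)$ is smooth, and its class is a positive multiple of $\alpha^{n-2}$.

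We claim that the twisted bundle $E_f\la t\alpha\ra$ is nef on $S'$. Let $\nu\colon D\to S'$ be a nonconstant map from a smooth projective curve, and $Q$ a quotient line bundle of $\nu^*E_f$. The curve $f(\nu(D))$ is not contained in $\Sigma$. After replacing $D$ by a finite cover, we thus find $\nu'\colon D\to X$ which meets $U_f$ and satisfies $f\nu'=f\nu$. The bundles $\nu^*E_f$ and $\nu'^*E_f$ are identified over the preimage of $Y_{\rm reg}$. This identification is an isometry, so it extends over all of $D$. We obtain a nonzero map $\nu'^*T_X\to Q$, whence
\[ \deg Q\ge-\deg\nu'^*A\ge-t\deg\nu'^*\alpha=-t\deg\nu^*\alpha. \]
This proves the claim.

Let $\zeta$ be the tautological class on $\PP(E_f|_{S'})$. Since $\zeta+t\alpha$ is nef and $c_1(E_f)\equiv0$,
\[ 0\le(\zeta+t\alpha)^{n+1}=\Big(\tbinom{n+1}2t^2\alpha^2-c_2(E_f)\Big)\cdot S'. \]
Hence $c_2(E_f)\cdot\alpha^{n-2}\le\binom{n+1}2t^2\alpha^n$.
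\end{proof}

\begin{rem}
If $Y$ is a smooth K3 surface, then $c_2(E_f)=24d$, and the proof already gives
\[ d\le\max\big\{2(K_X\cdot\alpha)^2/\alpha^2,\ t^2\alpha^2/8\big\}. \]
In higher dimension we only get $c_2(Y)\cdot\beta^{n-2}\le C/d$. This does not bound $d$ directly, because $\beta$ is not an integral class.
\end{rem}

\section{Killing fields on incomplete Ricci-flat manifolds}\label{sec bochner}

This section contains the proof of Theorem~\ref{thmC}.

\begin{setup}\label{setup bochner}
Let $U$ and $\fa\neq0$ be as in Theorem~\ref{thmC}. For a local basis $\xi_1,\dots,\xi_k$ of $\fa$, put
\[ G:=\big(\la\xi_a,\xi_b\ra\big)_{a,b},\qquad \ell:=\log\det G,\qquad A_a:=\nabla\xi_a. \]
A change of basis alters $\ell$ by a constant. The endomorphisms $A_a$ are skew-symmetric and complex linear. Every Killing field satisfies $\nabla_v(\nabla\xi)=\Rm(v,\xi)$. As $U$ is Ricci-flat, this implies that $\nabla^*\nabla\xi=0$, and that the complex trace $\tau(\xi):=\tr_\C\nabla\xi\in\sqrt{-1}\,\R$ is locally constant. Our Laplacian is $\Delta=\operatorname{div}\nabla$.
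\end{setup}

\begin{lem}[Liouville property]\label{lem liouville}
A smooth function $w\ge0$ on $U$ with $\Delta w\ge0$ and $\nabla w\in L^2$ is constant.
\end{lem}

\begin{proof}
For $M>0$, integrate $\Delta w$ against $\chi_l\min(w,M)$. This gives
\[ \int_{\{w<M\}}\chi_l|\nabla w|^2\le M\,\|\nabla\chi_l\|_{L^2}\|\nabla w\|_{L^2}. \]
Let $l\to\infty$, and then $M\to\infty$.
\end{proof}

\subsection{The volume of the orbits}

We first check that $\det G$ does not vanish identically. On a suitable open set, we may assume that $\xi_1,\dots,\xi_r$ are pointwise independent and that every $\xi\in\fa$ has the form $\sum_{a\le r}h_a\xi_a$ for some functions $h_a$. Commutativity gives $\xi_b(h_a)=0$. The Killing equation for $\xi$, evaluated on $(v,\xi_b)$ with $b\le r$, then reads $\sum_{a\le r}dh_a(v)G_{ab}=0$. So the $h_a$ are constant and $r=k$.

Now fix a point where $\det G>0$, and choose the basis to be orthonormal at that point. Let $P$ be the orthogonal complement of the $\xi_a$. By commutativity, $N_{ab}:=A_a\xi_b$ is symmetric in $a$ and $b$. The expression $\la A_a\xi_b,\xi_c\ra$ is symmetric in $(a,b)$ and skew in $(b,c)$, so it vanishes. Thus $N_{ab}\in P$, and $N$ is the second fundamental form of the local orbit. Put $H:=\sum_aN_{aa}$, and let $A'_a$ be the block of $A_a$ mapping $P$ to $P$. At our point,
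\begin{equation}\label{eq G}
\nabla G_{ab}=-2N_{ab},\qquad
\Delta G_{ab}=2\la A_a,A_b\ra=4\sum_c\la N_{ac},N_{bc}\ra+2\la A'_a,A'_b\ra.
\end{equation}
Since $\Delta\ell=\sum_a\Delta G_{aa}-\sum_{a,b}|\nabla G_{ab}|^2$ there, we obtain
\begin{equation}\label{eq ell}
\nabla\ell=-2H,\qquad\Delta\ell=2\sum_a|A'_a|^2\ge0.
\end{equation}

\begin{lem}[Gradient inequality]\label{lem gradient}
At a point where the $\xi_a$ are orthonormal, we have
\[ |\nabla\ell|^2\le C\Big(\Delta\ell+\sum_a|\tau(\xi_a)|^2\Big), \]
where $C$ depends only on the dimension.
\end{lem}

\begin{proof}
The space $\Lambda^{0,\bullet}$ at the given point is a module over the Clifford algebra of the tangent space, with $v\cdot v=-|v|^2$. Unit vectors act on it by isometries. Let $\psi=1\in\Lambda^{0,0}$. To a skew-symmetric endomorphism $A$ we attach the element $\widehat A=\sum_{p<q}\la Ae_p,e_q\ra\,e_pe_q$, where $(e_p)$ is any orthonormal basis. If $A$ is complex linear, diagonalizing it shows that $\widehat A\psi=\pm(\tr_\C A)\psi$.

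In our situation $\widehat A_a=\sum_c\xi_cN_{ac}+\widehat{A'_a}$. The symmetry of $N$ gives
\[ \sum_a\xi_a\widehat A_a=-H+\sum_a\xi_a\widehat{A'_a}. \]
Applying both sides to $\psi$, we find $|H|\le\sum_a\big(|\tau(\xi_a)|+C|A'_a|\big)$. Now use \eqref{eq ell}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Fix a smooth convex function $p$ with $p(s)=0$ for $s\le-1$, $p'(s)>0$ for $s>-1$, and $p(s)=s$ for $s\ge1$. The functions $\ell_M:=p(\ell+M)-M$ are smooth, also across the zeros of $\det G$. They decrease to $\ell$ as $M\to\infty$, and
\begin{equation}\label{eq trunc}
\Delta\ell_M\ge p'(\ell+M)\,\Delta\ell\ge0.
\end{equation}
In particular $\ell$ is subharmonic, hence locally integrable. In the first two steps we assume that $\tau$ vanishes on $\fa$.

\medskip
\emph{Step 1: The function $\ell$ is locally constant.}
Lemma~\ref{lem gradient} and \eqref{eq trunc} give $C\Delta\ell_M\ge p'(\ell+M)|\nabla\ell|^2$. By monotone convergence, $\ell$ lies in $W^{1,2}_{\rm loc}$ and $C\Delta\ell\ge|\nabla\ell|^2$ as distributions. Although $\ell$ is multivalued, the vector field $\nabla\ell$ is globally defined. We may therefore test the inequality against $\chi_l^2$, and get
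\[ \int\chi_l^2|\nabla\ell|^2\le2C\int\chi_l|\nabla\chi_l||\nabla\ell|,\qquad\text{so}\qquad\|\chi_l\nabla\ell\|_{L^2}\le2C\|\nabla\chi_l\|_{L^2}. \]
Thus $\nabla\ell=0$. In particular $G$ is positive definite everywhere. By \eqref{eq ell}, we have $H=0$ and $A'_a=0$.

\medskip
\emph{Step 2: The fields are parallel.}
We regard $G$ as a locally defined map to the space of positive definite matrices. This space carries the invariant metric $\tr(G^{-1}dG)^2$, which has nonpositive curvature. The second fundamental form of the map $G$ is
\[ \mathcal B(v,w)=\operatorname{Hess}G(v,w)-\tfrac12\big(dG(v)G^{-1}dG(w)+dG(w)G^{-1}dG(v)\big). \]
Its trace vanishes by \eqref{eq G}, so $G$ is harmonic. The norms $u:=|dG|=2|N|$ and $|\mathcal B|$ do not depend on the basis of $\fa$, so they are functions on $U$. As $\Ric=0$, the Bochner formula of Eells--Sampson \cite{ES64} gives
\begin{equation}\label{eq ES}
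\tfrac12\Delta u^2\ge|\mathcal B|^2.
\end{equation}
Together with Kato's inequality, this shows that $w:=\sqrt{1+u^2}$ is subharmonic and $|\nabla w|\le|\mathcal B|$.

The local orbits are flat, and $H=0$. The Gauss equation therefore expresses $|N|^2$ as a sum of sectional curvatures of $U$. Hence $u^2\le C|\Rm|$. Moreover $|A_a|\le Cu$ in an orthonormal basis, and
\[ \nabla_v\nabla G_{ab}=-2\big(\Rm(v,\xi_a)\xi_b+A_aA_bv\big). \]
It follows that $|\mathcal B|\le C(|\Rm|+u^2)\le C|\Rm|$, which is square integrable. By Lemma~\ref{lem liouville}, $u$ is constant, and then $\mathcal B=0$ by \eqref{eq ES}. Since $dG(\xi_a)=0$, we have $\mathcal B(\xi_a,\xi_b)=-dG(N_{ab})$. The $(a,b)$-entry of this matrix is $2|N_{ab}|^2$. So $N=0$, and all $A_a$ vanish.

\medskip
\emph{Step 3: The trace vanishes.}
Suppose that $\tau\ne0$. By the first two steps, $\fa_0:=\ker\tau$ consists of parallel fields. For $\xi\in\fa$ and $\xi_0\in\fa_0$ we have $\nabla_{\xi_0}\xi=\nabla_\xi\xi_0=0$, so $\la\xi,\xi_0\ra$ is locally constant. Hence there is a unique local section $\xi$ of $\fa$ which is orthogonal to $\fa_0$ and has $\tau(\xi)=\sqrt{-1}$. By uniqueness it is a global section.

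We apply the above to the local system $\R\xi$. Now $\ell=\log|\xi|^2$ is single-valued, and Lemma~\ref{lem gradient} reads $|\nabla\ell|^2\le C(\Delta\ell+e^{-\ell})$. With \eqref{eq trunc}, this gives
\[ |\nabla\ell_M|^2\le C\big(\Delta\ell_M+e^{M+1}\big). \]
Testing against $\chi_l^2$ and using that the volume is finite, we see that $\nabla\ell_M\in L^2$. By Lemma~\ref{lem liouville}, $\ell_M+M$ is constant for every $M$. So $|\xi|$ is constant, and $0=\Delta|\xi|^2=2|\nabla\xi|^2$. This contradicts $\tau(\xi)\ne0$. \qed

\section{Covers of large degree}\label{sec limit}

In this section and the next, we show that the following situation cannot occur.

\begin{setup}\label{setup sequence}
In Setup~\ref{setup}, let $f_i\colon X\to Y_i$ be a sequence of admissible maps with $K_{Y_i}\equiv0$ and degrees $d_i\to\infty$. We write $\alpha_i$, $\beta_i$, $R_i$, $U_i$, $E_i$ for the associated objects, and $\eta_i:=f_i^*\omega_{Y_i}$. We pass to subsequences freely. In particular, we assume that $\alpha_i\to\alpha\in\cK$, and we fix a K\"ahler metric $\omega\in\alpha$.
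\end{setup}

\subsection{The limit metric}

\begin{prop}[Convergence]\label{prop limit}
There is an effective divisor $R$ on $X$, with complement $U$, such that the following hold along a subsequence.
\begin{enumerate}
\item We have $\eta_i\le C\omega$ on $X$.
\item Every compact subset of $U$ lies in $U_i$ for large $i$. The $\eta_i$ converge in $C^\infty_{\rm loc}(U)$ to a Ricci-flat K\"ahler metric $\eta$.
\item As a current on $X$ with bounded coefficients, $\eta=\omega+dd^c\varphi$ with $\varphi$ continuous. Locally on $X$, we have $\eta^n=|s|^2$ for a holomorphic $n$-form $s$ with divisor $R$.
\item The manifold $(U,\eta)$ satisfies the assumptions of Theorem~\ref{thmC}.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\omega_{Y_i}$ is Ricci-flat, on each ball in $X$ we have $\eta_i^n=|s_i|^2$ for a holomorphic $n$-form $s_i$ with divisor $R_i$. Write $\eta_i^n=c_ie^{\psi_i}\omega^n$ with $\sup\psi_i=0$. Then $dd^c\psi_i\ge-C\omega$, so we may assume that the $\psi_i$ converge in $L^1$. The constants $c_i$ then have a finite positive limit. By Montel's theorem, we may assume that the $s_i$ converge to nonzero forms $s$. Their divisors glue to a divisor $R$, and compact subsets of its complement $U$ eventually avoid $R_i$.

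Choose K\"ahler metrics $\omega_i\in\alpha_i$ converging smoothly to $\omega$. Write $\eta_i=\omega_i+dd^c\varphi_i$ with $\sup\varphi_i=0$. For the equation $(\omega_i+dd^c\phi)^n=e^h\omega^n$, Yau's estimates \cite{Yau78} bound the oscillation and the Laplacian of $\phi$ in terms of an upper bound for $h$ and a lower bound for $dd^ch$. They apply uniformly in $i$ and $\ep\in(0,1)$ to $h=\log(e^{\psi_i}+\ep)+\mathrm{const}$. Let $\ep\to0$ and use the uniqueness of bounded solutions \cite{Blo03}. We obtain $|\varphi_i|\le C$ and~(1). In particular, we may assume that the $\varphi_i$ converge uniformly.

On compact subsets of $U$, the volume forms $\eta_i^n$ converge smoothly to a positive limit. By (1), the equations are uniformly elliptic there. The Evans--Krylov and Schauder estimates give (2), and (3) follows.

The complement of a divisor is parabolic for $\omega$, by the usual $\log\log$ cut-off functions. The same functions work for $\eta$, because
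\[ \int|d\chi|_\eta^2\,\eta^n=c\int d\chi\wedge d^c\chi\wedge\eta^{n-1}\le C\int d\chi\wedge d^c\chi\wedge\omega^{n-1} \]
with a dimensional constant $c$. The volume of $\eta$ is $\alpha^n$. Its curvature is square integrable by Proposition~\ref{prop c2}, formula~\eqref{eq CW} and Fatou's lemma.
\end{proof}

By (1), the pseudodistances $(x,x')\mapsto\operatorname{dist}_{Y_i}(f_i(x),f_i(x'))$ are uniformly Lipschitz on $X\times X$. We may assume that they converge uniformly to a continuous pseudodistance~$\delta$.

\subsection{Local deck transformations}

A \emph{deck germ} of $f_i$ is a germ of holomorphic map $\gamma$ between points of $U_i$ such that $f_i\circ\gamma=f_i$. Deck germs are isometries of $\eta_i$, and there are at most $d_i$ of them at each point. Any two points of $U_i$ in the same fibre are joined by a deck germ, because $f_i$ is an orbifold chart at both.

Let $K\subset U$ be compact. For large $i$, a deck germ $\gamma$ at $x\in K$ with $\gamma(x)\in K$ extends to a ball around $x$ whose radius depends only on $K$. The extension is given by
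\[ \gamma=\exp_{\gamma(x)}\circ\,d_x\gamma\circ\exp_x^{-1}, \]
where $\exp$ refers to $\eta_i$. Indeed, the right-hand side is real analytic, so it remains holomorphic and continues to satisfy $f_i\circ\gamma=f_i$. Since the exponential maps converge smoothly, this formula has two consequences.
\begin{itemize}
\item Any sequence of such germs, with $i\to\infty$, has a subsequence converging to a local holomorphic isometry of $\eta$. We call these limits \emph{limit isometries}.
\item In a fixed chart, put $\|\gamma\|_x:=|\gamma(x)-x|+|d_x\gamma-\id|$. If this number is small, then
\begin{equation}\label{eq jet}
|\gamma-\id|\le C\,\|\gamma\|_x
\end{equation}
on a ball around $x$. The radius and the constant are locally uniform in $x$.
\end{itemize}

\begin{defi}[Collapsing fields]
A germ of vector field $\xi$ at a point of $U$ is \emph{collapsing} if there are deck germs $\gamma_i$ of $f_i$ and positive numbers $\ep_i\to0$ such that, in a chart, $(\gamma_i-\id)/\ep_i\to\xi$ uniformly on a fixed neighbourhood of the point. We denote the sheaf of collapsing fields by $\fg$.
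\end{defi}

\begin{lem}\label{lem collapsing}
The sheaf $\fg$ is a local system of real holomorphic Killing fields of $\eta$. Two points on the same flow line of a section of $\fg$ have $\delta$-distance zero. After passing to a subsequence, $\fg$ is the same for all further subsequences, and it is preserved by all limit isometries.
\end{lem}

\begin{proof}
A collapsing field is holomorphic. It is Killing, as one sees by passing to the limit in $(\gamma_i^*\eta_i-\eta_i)/\ep_i=0$. By the convergence of Euler's method, $\gamma_i^{\lfloor t/\ep_i\rfloor}$ tends to the time $t$ flow of $\xi$ for small $t$. This gives the claim about $\delta$.

If $\ep'_i\to0$ and $\ep_i/\ep'_i\to0$, then for $a\in\R$ the germs $\gamma_i^{\lfloor a\ep'_i/\ep_i\rfloor}$ exhibit $a\xi$ as a collapsing field at the scale $\ep'_i$. Any two collapsing fields can thus be obtained at the same scale, and composing the germs yields their sum. So $\fg$ is a sheaf of real vector spaces. By \eqref{eq jet} and Vitali's theorem, every germ of $\fg$ extends, as a collapsing field, to a ball of locally uniform radius. Hence $\fg$ is a local system.

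Passing to a subsequence can only enlarge $\fg$, and its rank is bounded. We choose a subsequence for which the rank is maximal. If deck germs $g_i$ converge to $g$ along a further subsequence, then the germs $g_i\gamma_ig_i^{-1}$ show that $g_*\xi$ is collapsing for that subsequence. By maximality it lies in $\fg$.
\end{proof}

Let $\fb\subset\fg$ be the local subsystem of those collapsing fields which are parallel. It is again preserved by limit isometries.

\begin{prop}[Existence of parallel fields]\label{prop parallel}
We have $\fb\ne0$.
\end{prop}

\begin{proof}
Fix a closed ball $K\subset U$. Its $\eta_i$-volume is bounded below, whereas $Y_i$ has volume $\alpha_i^n/d_i\to0$. So there are fibres of $f_i$ whose number of points in $K$ tends to infinity. Choose a unitary frame at one point of such a fibre, and carry it to the other points by deck germs. By compactness, we can pick two of these frames whose distance tends to zero. Along a subsequence, we thus find a point $x\in K$ and deck germs at $x$, different from the identity, whose norm $\|\cdot\|_x$ tends to zero.

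Let $\gamma_i$ be a deck germ at $x$ for which $\ep_i:=\|\gamma_i\|_x$ is positive and minimal. Then $\ep_i\to0$. By \eqref{eq jet}, a subsequence of $(\gamma_i-\id)/\ep_i$ converges to some $\xi\in\fg_x$. The $1$-jet of $\xi$ has norm one, so $\xi\ne0$.

Let $\xi'$ be the continuation of $\xi$ along a loop in $U$. Applying \eqref{eq jet} finitely many times, we can continue $\gamma_i$ along the same loop for large $i$. We obtain deck germs $\gamma'_i$ at $x$ with $(\gamma'_i-\id)/\ep_i\to\xi'$. Taylor expansion gives
\[ (\gamma'_i\circ\gamma_i-\gamma_i\circ\gamma'_i)/\ep_i^2\longrightarrow[\xi,\xi'] \]
near $x$. The commutator of $\gamma_i$ and $\gamma'_i$ is therefore a deck germ of norm $O(\ep_i^2)$. By minimality it is the identity for large $i$, and so $[\xi,\xi']=0$.

It follows that all continuations of $\xi$ commute with each other. They span a nonzero local system $\fa\subset\fg$, and $\fa\subset\fb$ by Theorem~\ref{thmC}.
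\end{proof}

\section{Flatness of the limit}\label{sec flat}

We keep the notation of Section~\ref{sec limit}.

\subsection{Descent of cohomology classes}

Let $F\subset T_U$ be a parallel complex subbundle. We write $\eta_F$ for the $(1,1)$-form which agrees with $\eta$ on $F$ and has kernel $F^\perp$. It is parallel, and $0\le\eta_F\le C\omega$. Using the cut-off functions above, we see that it is closed as a current on $X$. Cup products of closed forms with bounded coefficients are computed by their wedge products. In particular,
\begin{equation}\label{eq trace}
[\eta_F]\cdot\alpha^{n-1}=\frac{\operatorname{rk}F}n\,\alpha^n.
\end{equation}

\begin{lem}[Descent]\label{lem descent}
Assume that $F$ is preserved by all limit isometries. Then there are classes $\theta_i\in H^2(Y_i,\R)$ such that $f_i^*\theta_i\to[\eta_F]$.
\end{lem}

\begin{proof}
The current $\eta_F$ has continuous local potentials. Taking their traces, we see that the same holds for $d_i^{-1}f_{i*}\eta_F$. Let $\theta_i$ be the class of this current, and $S_i$ its pull-back to $X$. Then $S_i$ is closed and positive, and it has no mass on proper analytic subsets. At a general point $x$ we have
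\[ S_i=\frac1{d_i}\sum_\gamma\gamma^*\eta_F, \]
where $\gamma$ runs through the deck germs at $x$. Since these preserve $\eta_i$, we get $[S_i]\cdot\alpha_i^{n-1}=[\eta_F]\cdot\alpha_i^{n-1}$. So the $S_i$ have bounded mass, and any cluster value $S$ has the same mass as $\eta_F$. It suffices to prove that $S\ge\eta_F$ on $U$, for then $S=\eta_F$.

Let $\Psi$ be a positive $(n-1,n-1)$-form with compact support in $U$, and let $K\subset U$ be a compact set containing that support. For deck germs with source and target in $K$, we have $\gamma^*\eta_F-\eta_F\to0$ uniformly as $i\to\infty$. Otherwise we would find a limit isometry which does not preserve $F$. Let $m_i(x)$ be the proportion of points of the fibre through $x$ which lie in $K$. Then $S_i\ge m_i\eta_F-o(1)\,\omega$ on $K$, and
\[ \int_X(1-m_i)\,\eta_i^n=\int_{X\setminus K}\eta_i^n\le C\int_{X\setminus K}\omega^n. \]
As $\eta_i^n$ is bounded below on the support of $\Psi$, it follows that
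\[ \int S\wedge\Psi\ge\int\eta_F\wedge\Psi-C_\Psi\int_{X\setminus K}\omega^n, \]
with $C_\Psi$ independent of $K$. Now let $K$ exhaust $U$.
\end{proof}

\begin{lem}\label{lem flat}
The metric $\eta$ is flat.
\end{lem}

\begin{proof}
Let $F\subset T_U$ be spanned by the germs of parallel vector fields. Since $\eta$ is real analytic, $F$ is the space of vectors fixed by the restricted holonomy group. It is a parallel complex subbundle, preserved by all local isometries. Its rank $k$ is positive by Proposition~\ref{prop parallel}. Suppose that $k<n$, and take classes $\theta_i$ as in Lemma~\ref{lem descent}. We may assume that all $Y_i$ fall under the same case of Lemma~\ref{lem structure}.

In case (a), the class $[\eta_F]$ is a multiple of $\alpha$. The multiple is positive by \eqref{eq trace}. This contradicts $\eta_F^n=0$.

In case (b), the holomorphic forms $f_i^*\sigma_i$ are uniformly bounded, because $\eta_i\le C\omega$. We may assume that they converge to a holomorphic $2$-form $\sigma$ on $X$. Then $(\eta,\re\sigma,\im\sigma)$ is a hyperk\"ahler triple on $U$. The three complex structures are parallel, so they preserve $F$ and $F^\perp$. For $a,b,c\in\R$, a pointwise computation on each summand gives
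\begin{equation}\label{eq fujiki}
\int_X\big(a\eta_F+b(\eta-\eta_F)+c\re\sigma\big)^n=(a^2+c^2)^{k/2}(b^2+c^2)^{(n-k)/2}\,\alpha^n.
\end{equation}
The left-hand side is the limit of the polynomials $d_i\big(a\theta_i+b(\beta_i-\theta_i)+c[\re\sigma_i]\big)^n$. Each of them is the $(n/2)$-th power of a quadratic form, and this property passes to the limit. But the right-hand side of \eqref{eq fujiki} has four distinct linear factors over $\C$, a contradiction.
\end{proof}

\subsection{Behaviour along the divisor}

So far we have no control over those points of $Y_i$ whose whole fibre lies close to $R$. The next two lemmas deal with this.

\begin{lem}[Flat coordinates]\label{lem dev}
On every ball $W\subset X$ there is a holomorphic map $z\colon W\to\C^n$ such that $\eta$ is the pull-back of the Euclidean metric. It is unique up to a unitary affine map, it is a local isomorphism on $W\cap U$, and its fibres are discrete.
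\end{lem}

\begin{proof}
The parallel $(1,0)$-forms make up a unitary local system on $U$. We claim that its monodromy around each component $R_0$ of $R$ is trivial. Near a general point of $R_0$, let $t$ be a coordinate defining $R_0$. Choose a unitary basis $\lambda_1,\dots,\lambda_n$ which diagonalizes the monodromy. Then $\lambda_j=t^{r_j}\lambda'_j$, with $0\le r_j<1$ and $\lambda'_j$ single-valued. Since $\eta\le C\omega$, the $\lambda_j$ are bounded. Hence the $\lambda'_j$ extend holomorphically across $R_0$.

By Proposition~\ref{prop limit}(3), $\lambda_1\wedge\dots\wedge\lambda_n$ is a constant multiple of $s$. So $\sum r_j$ is an integer. If the monodromy is nontrivial, at least two of the $r_j$ are therefore positive. Then $\eta$ is continuous near the general point of $R_0$, and has rank at most $n-2$ along $R_0$. Consider the Monge--Amp\`ere measure $(\omega+dd^c\varphi)^{n-1}$ on a resolution of $R_0$. Mollifying $\varphi$ shows that it is given by the pointwise formula wherever $\eta$ is continuous, so it vanishes on a dense Zariski open set. As $\varphi$ is bounded, it has no mass on proper analytic subsets \cite{BT82}. But its total mass is $\alpha^{n-1}\cdot R_0>0$. This proves the claim.

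The group $\pi_1(W\cap U)$ is normally generated by loops around the components of $R\cap W$. So the $\lambda_j$ are single-valued on $W\cap U$. Being bounded and closed, they extend to exact holomorphic forms $dz_j$ on $W$. This defines $z$.

It remains to consider the fibres. The points at which the fibre of $z$ has positive dimension form a closed analytic set, which does not depend on the choice of $z$ and is thus defined on all of $X$. This set is a union of positive-dimensional pieces of fibres. On any of its irreducible components, the top power of the smooth form $\eta$ therefore vanishes. Since $\alpha$ is ample, the set is empty.
\end{proof}

\begin{lem}[Moving off the divisor]\label{lem escape}
For every $x\in X$ there is a point $x'\in U$ with $\delta(x,x')=0$.
\end{lem}

\begin{proof}
Let $F\subset T_U$ now denote the complex span of $\fb$, and let $k\ge1$ be its rank. In the coordinates of Lemma~\ref{lem dev}, $\fb$ corresponds to a real subspace $\fb_W\subset\C^n$, and $F$ corresponds to its complex span $F_W$. In particular, $\eta$ and $\eta_F$ are smooth on $X$.

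\medskip
\emph{Step 1: No leaf of $F$ lies in $R$.}
Let $q\colon W\to\C^n/F_W$ be induced by $z$. Consider the points $y\in W\cap\supp R$ at which $q^{-1}(q(y))\cap\supp R$ has dimension at least $k$. By semicontinuity of the fibre dimension, they form a closed analytic set. These sets glue to an analytic subset $Z\subset X$, and we claim that $Z$ is empty.

Otherwise, let $Z_0$ be a component of $Z$, of dimension $e<n$. Through each point of $Z$ there is a $k$-dimensional germ contained in $Z$ on which $q$ is constant. As $z$ has discrete fibres, it restricts to an immersion at a general point of $Z_0$, and the image of the tangent space there contains $F_W$. Hence $\eta_F\wedge\eta^{e-1}=\frac ke\eta^e$ on $Z_0$, that is,
\begin{equation}\label{eq ratio}
\frac{[\eta_F]\cdot\alpha^{e-1}\cdot Z_0}{\alpha^e\cdot Z_0}=\frac ke.
\end{equation}
On the other hand, $f_{i*}[Z_0]\cdot\beta_i^{e-1}$ is a real algebraic class in $H^{2n-2}(Y_i,\R)$. By the hard Lefschetz theorem and the Lefschetz $(1,1)$-theorem, such classes form a space of dimension $\rho(Y_i)=1$. So our class is a multiple of $\beta_i^{n-1}$. For the classes $\theta_i$ of Lemma~\ref{lem descent}, this implies
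\[ \frac{f_i^*\theta_i\cdot\alpha_i^{e-1}\cdot Z_0}{\alpha_i^e\cdot Z_0}=\frac{f_i^*\theta_i\cdot\alpha_i^{n-1}}{\alpha_i^n}. \]
Passing to the limit and using \eqref{eq trace} and \eqref{eq ratio}, we get $k/e=k/n$. This is absurd.

\medskip
\emph{Step 2: Following a flow line.}
Choose a neighbourhood $W$ of $x$ on which $z$ is a finite proper map onto a ball $B\subset\C^n$, with $z^{-1}(0)=\{x\}$. It is a covering outside the hypersurface $D:=z(W\cap\supp R)$. By Step~1, $F_W\cap B$ is not contained in $D$. A holomorphic function on $F_W\cap B$ which vanishes on $\fb_W\cap B$ is zero. Hence there is a point $a\in\fb_W\cap B$ outside $D$.

Since $D$ has real codimension two, we can find points $p_l\to0$ such that the segments $[p_l,p_l+a]$ lie in $B\setminus D$. Lift them to paths in $W\cap U$, with endpoints $x_l$ and $x'_l$. These paths are flow lines of a section of $\fb$, so $\delta(x_l,x'_l)=0$ by Lemma~\ref{lem collapsing}. By properness, $x_l\to x$, and a subsequence of $x'_l$ converges to a point $x'\in z^{-1}(a)\subset U$. Finally, $\delta(x,x')=0$ by continuity.
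\end{proof}

\section{Finiteness of admissible maps}\label{sec proof}

We can now bound the degree, and then count the maps of each degree.

\begin{thm}[Degree bound]\label{thm degree}
In Setup~\ref{setup}, the degree of an admissible map is bounded in terms of $X$ and $\cK$.
\end{thm}

\begin{proof}
If $K_Y$ is ample, the ramification formula gives $d\,v_n\le d\,K_Y^n\le\operatorname{vol}(K_X)$. So if the theorem fails, we are in Setup~\ref{setup sequence}.

Choose $x_i\in X$ such that $|\Rm(\omega_{Y_i})|$ attains its maximum $M_i$ at $f_i(x_i)$. We may assume that $x_i\to x$. By Lemma~\ref{lem escape}, there is a point $x'\in U$ such that the distance from $f_i(x')$ to $f_i(x_i)$ tends to zero. On a fixed ball around $x'$, the metrics $\eta_i$ converge smoothly, and $f_i$ is locally an isometric orbifold chart. We may thus lift a shortest path from $f_i(x')$ to $f_i(x_i)$, starting at $x'$. This yields points $x'_i\to x'$ with $f_i(x'_i)=f_i(x_i)$. By Lemma~\ref{lem flat},
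\[ M_i=|\Rm(\eta_i)|(x'_i)\longrightarrow|\Rm(\eta)|(x')=0. \]

Since $\eta_i\le C\omega$, the second Chern form of $E_i$ is bounded by $CM_i^2$ with respect to $\omega$. The classes $c_2(E_i)$ therefore tend to zero in $H^4(X,\R)$. They lie in the image of $H^4(X,\mathbb Z)$, so they vanish for large $i$. By \eqref{eq CW}, the metric $\omega_{Y_i}$ is then flat. This contradicts Lemma~\ref{lem structure}.
\end{proof}

\begin{prop}[Rigidity]\label{prop rigid}
For each $d$, there are only finitely many admissible maps of degree $d$, up to equivalence.
\end{prop}

\begin{proof}
\emph{Step 1: We have $H^0(X,E_f)=0$.}
Write $\Ric\omega_Y=\mu\,\omega_Y$, where $\mu\le0$. For a section $s$ of $E_f$, the integral of $dd^c|s|^2\wedge(f^*\omega_Y)^{n-1}$ over $X$ vanishes. By Bochner's formula, so does the integral of $|\nabla s|^2-\mu|s|^2$ over $U_f$. If $\mu<0$, then $s=0$. If $\mu=0$, then $s$ is parallel, and it vanishes by Lemma~\ref{lem structure}.

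\medskip
\emph{Step 2: Construction of a family.}
Put $\Gamma_f:=(X\times_YX)_{\rm red}\subset X\times X$. Since $Y$ is normal, $\Gamma_f$ has pure dimension $n$ and determines $f$ up to equivalence. Its degree with respect to $\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha$ is $2^nd\,\alpha^n$. As $\cK$ is compact, the cycles $\Gamma_f$ lie in finitely many components of the Chow variety of $X\times X$.

Suppose that there are infinitely many of them. Then they contain a Zariski dense subset $T_0$ of some smooth, irreducible, affine, locally closed subvariety $T$ of positive dimension. After shrinking $T$, the universal cycle is finite of degree $d$ over $X\times T$. It defines a morphism
\[ \Phi\colon X\times T\to\Sym^dX\times T. \]
For $t=\Gamma_f\in T_0$, the map $\Phi_t$ is the composition of $f$ with the injective morphism $Y\to\Sym^dX$, $y\mapsto f^*y$. Let $\cY$ be the normalization of the image of $\Phi$, and $g\colon X\times T\to\cY$ the induced map. Shrinking $T$ again, we may assume that $g$ is finite and that each fibre $\cY_t$ is the normalization of $\Phi_t(X)$. Then $g_t=f$ for $t=\Gamma_f\in T_0$.

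\medskip
\emph{Step 3: The family is trivial.}
Let $\partial$ be an algebraic vector field on $T$, which we also regard as a field on $X\times T$. As $\cY$ is normal, the formula
\[ \zeta(h):=\frac1d\operatorname{Tr}_g\big(\partial(g^*h)\big) \]
defines a derivation of $\cO_{\cY}$ which lifts $\partial$. The difference $h\mapsto\partial(g^*h)-g^*\zeta(h)$ is an $\cO_T$-linear derivation $\cO_{\cY}\to g_*\cO_{X\times T}$. Over a point $\Gamma_f\in T_0$ it restricts to a homomorphism $f^*\Omega_Y^1\to\cO_X$. This is a section of $E_f$ outside a set of codimension two, and it vanishes by Step~1. By density of $T_0$, we get $\partial\circ g^*=g^*\circ\zeta$.

Hence $g$ maps integral curves of $\partial$ to integral curves of $\zeta$. The relation $g_t(x)=g_t(x')$ is therefore preserved by the flow of $\partial$. Since $\partial$ was arbitrary, this relation does not depend on $t$. But $T_0$ consists of infinitely many distinct relations, a contradiction.
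\end{proof}

\subsection*{Proof of Theorems~\ref{thmA} and~\ref{thmB}}

Theorem~\ref{thmB} follows from Theorem~\ref{thm degree} and Proposition~\ref{prop rigid}. Now assume that $\rho(X)=1$, and let $f\colon X\to Y$ be a surjective morphism onto an orbifold of positive dimension. The pull-back of an ample class is nef and nonzero, hence ample. So $f$ is finite, and $f^*\colon N^1(Y)_\R\to N^1(X)_\R$ is an isomorphism. Theorem~\ref{thmA} follows by taking for $\cK$ a single ample class. \qed

\section{Open questions}\label{sec open}

We end with two directions in which Theorem~\ref{thmB} might be extended.

\subsection{Higher Picard number}

The assumption $\rho(Y)=1$ was used to exclude totally ramified divisors in Proposition~\ref{prop c2}, and again in Section~\ref{sec flat}. The compactness of $\cK$ is needed both for the bound on $c_2$ and for the convergence of the metrics. We do not know whether a degree bound holds without these assumptions, even for K3 surfaces.

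\begin{ques}
Let $X$ be any projective manifold. Is the degree of a finite morphism from $X$ onto a simply connected manifold with trivial canonical bundle bounded in terms of $X$?
\end{ques}

\subsection{Normal targets}

Quotient singularities allowed us to work with the vector bundle $E_f$ and with the identity \eqref{eq CW}. To treat arbitrary normal images in the same way, one would first need the corresponding $L^2$ bound for the curvature of singular Ricci-flat metrics.

\begin{ques}
Does Theorem~\ref{thmA} hold for all normal projective targets with nef canonical class?
\end{ques}

\end{document}
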